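# The sharp range of power weights for the minimality of x/|x|

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $n\ge2$ and all real $p\ge1$ and $\alpha>p-n$, whether $x/|x|$ minimizes $\int_{B^n}|x|^\alpha|\nabla u|^p$ among maps into $S^{n-1}$ with the same boundary values. For $p\le n-2$ it does so if and only if $\alpha\ge-(\sqrt{n-1-p}-1)^2$. For $p\ge n-2$ it does so if and only if $\alpha\ge0$. For $p>1$ it is then the only minimizer. This settles the weighted problem studied by Hong and Bourgoin, and strengthens S. Li's recent solution of the case $\alpha=0$.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$, $n\ge2$. Put $A_\rho=\{\rho<|x|<1\}$ and $u_0(x)=x/|x|$. Let $\mathcal A_p$ be the class of maps $u:B\to S^{n-1}$ that belong to $W^{1,p}(A_\rho)$ for every $\rho>0$ and have trace $x$ on $\partial B$. Set
$$E_{p,\alpha}(u)=\int_B|x|^\alpha|\nabla u|^p\,dx .$$
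Since $|\nabla u_0|=\sqrt{n-1}/|x|$, the energy of $u_0$ is finite exactly when $\alpha>p-n$. The problem is to decide when $u_0$ minimizes $E_{p,\alpha}$ in $\mathcal A_p$.

### Previous results

**The case $\alpha=0$.** Minimality for $p=2$ is due to Jäger and Kaul [JK] for $n\ge7$, to Brezis, Coron and Lieb [BCL] for $n=3$, and to Lin [Lin] for all $n\ge3$. Coron and Gulliver [CG] and Avellaneda and Lin [AL] treated integer $p$. Hardt, Lin and Wang [HLW] treated $n-1\le p<n$. Wang [W] and Hong [H1] treated $2\le p\le n-2\sqrt{n-1}$. In September 2026, S. Li [Li] proved unique minimality for all $1<p<n$, answering a question of Hardt [Ha].

**The case $\alpha>0$.** Bourgoin [B1] proved minimality for integers $p\le n-1$. For $p=1$ he allowed any differentiable nondecreasing weight; see also [B2]. The remaining positive powers follow from [B1] and [Li] by Hölder's inequality.

**The case $\alpha<0$.** Hong [H2, Theorem 6] asserted that $u_0$ minimizes $\int|x|^{2-q}|\nabla u|^2$ for $2<q\le n-1$. Bourgoin [B1] disproved this. He showed that $u_0$ does not minimize $E_{2,\alpha}$ when $\alpha$ is close to $2-n$, nor when $n\ge6$ and $\alpha$ is slightly larger than $4-n$. The only sufficient condition I know of comes from the Hardy inequality method of [H1]: $p\ge2$ and $n+\alpha-p\ge2\sqrt{n-1}$. To my knowledge the exact range was open even for $p=2$.

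### New results

Define
$$\alpha_*=\alpha_*(n,p)=\begin{cases}-\big(\sqrt{n-1-p}-1\big)^2,&p\le n-2,\\[2pt] 0,&p\ge n-2.\end{cases}$$

**Theorem 1.** *Let $n\ge2$, $p\ge1$ and $\alpha>p-n$. Then $u_0$ minimizes $E_{p,\alpha}$ in $\mathcal A_p$ if and only if $\alpha\ge\alpha_*$. If $\alpha\ge\alpha_*$ and $p>1$, it is the only minimizer.*

For $p\le n-2$ the condition reads $n+\alpha-p\ge2\sqrt{n-1-p}$. In particular, for $n\ge4$ and $q<n$, the map $u_0$ minimizes Hong's functional $\int|x|^{2-q}|\nabla u|^2$ exactly when $q\le n-2\sqrt{n-3}$.

The main step is a stronger inequality, with no condition on the inner boundary.

**Theorem 2.** *Let $1\le p<n$ and $0<\rho<1$. Every $u\in W^{1,p}(A_\rho;S^{n-1})$ with trace $x$ on $\partial B$ satisfies*
$$\int_{A_\rho}|x|^{\alpha_*}|\nabla u|^p\,dx\ge\int_{A_\rho}|x|^{\alpha_*}|\nabla u_0|^p\,dx. \tag{1}$$
*Consequently $u_0$ minimizes $\int_BW(|x|)|\nabla u|^p$ in $\mathcal A_p$ for every $W\ge0$ such that $r^{-\alpha_*}W(r)$ is nondecreasing.*

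This covers all nondecreasing weights, and so extends Bourgoin's theorem for $p=1$ to every $p<n$. The proof does not use the unweighted case.

There is also a geometric form of the result. Put $\beta_*=1+\alpha_*/(n-p)$. Thus $\beta_*=2\sqrt{n-1-p}/(n-p)$ if $p\le n-2$, and $\beta_*=1$ otherwise.

**Corollary 3.** *Let $1\le p<n$. Let $M$ be $\mathbb R^n$ with a smooth complete metric $d\varrho^2+\psi(\varrho)^2g_{S^{n-1}}$, and let $\pi(\varrho,\theta)=\theta$.*

*(a) If $\psi'\ge\beta_*$ on $(0,\varrho_0)$, then $\pi$ minimizes the $p$-energy on $\{\varrho<\varrho_0\}$ for its boundary values.*

*(b) If $\mathrm{Ric}\ge0$, then $\pi$ is minimizing on all such balls if and only if the asymptotic volume ratio of $M$ is at least $\beta_*^{\,n-1}$. For $p\ge n-2$ this forces $M$ to be Euclidean.*

### Method

Our argument resembles the scheme that Nguyen [N] uses for sharp Caffarelli–Kohn–Nirenberg inequalities on manifolds. He integrates by parts along the distance function and applies Hölder's inequality, in such a way that a radial model gives equality. He then uses a family of truncated functions of the distance, together with volume comparison, to compare an integral $F(\lambda)$ with its value on the model.

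Here the truncated distance functions are paired with the Jacobian field of a sphere-valued map. Hölder's inequality is replaced by an inequality for each truncation level $\lambda$. The role of the Bishop–Gromov theorem is played by a new volume comparison (Lemma 5) for a weighted metric determined by $\alpha_*$.

Several ideas are borrowed. We project onto lower-dimensional spheres as in [CG], a device also used in [Li]. Multiple singularities are handled by the ball construction of Jerrard [J] and Sandier [S]. Our curved slices are in the spirit of Lawlor [La]. For integer $p\le n-2$, the number $\beta_*$ is also the threshold of Ding, Jost and Xin [DJX] for area-minimizing $(n-p)$-dimensional hyperplanes in cones.

## 2. A volume comparison

In Sections 2 and 3, fix an integer $j\ge1$ and a real number $\kappa\ge0$, and put $k=j+1$. For $t\in\mathbb R$ let
$$\sigma(t)=(1+t^2)^{\kappa/2},\qquad R(t)=\int_0^t\sigma .$$
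The function $R$ is an odd increasing bijection of $\mathbb R$. At a point $Y\in\mathbb R^k$ define
$$\hat g(\xi,\xi)=|\xi|^2+\kappa\frac{(Y\cdot\xi)^2}{1+|Y|^2},\qquad h^2=\det\hat g=1+\frac{\kappa|Y|^2}{1+|Y|^2},$$
$$g=\frac{\sigma(|Y|)^2}{h^2}\,\hat g,\qquad d\mu=\sigma(|Y|)\,dY .$$
Both metrics are smooth and $O(k)$-invariant. We write $\operatorname{dist}$ for the distance of $g$, and $\mathcal B(a,r)$ and $\overline{\mathcal B}(a,r)$ for its open and closed balls.

**Lemma 4.** *For each Euclidean unit vector $e$, the function $\ell_e(Y)=R(Y\cdot e)$ is $1$-Lipschitz for $g$.*

*Proof.* Put
$$\chi_e(Y)=\frac{|Y|^2-(Y\cdot e)^2}{1+|Y|^2}\in[0,1),\qquad\text{so that}\qquad\frac{\sigma(Y\cdot e)}{\sigma(|Y|)}=(1-\chi_e)^{\kappa/2}. \tag{2}$$
The inverse of $g$ has eigenvalue $\sigma(|Y|)^{-2}$ in the radial direction and $h^2\sigma(|Y|)^{-2}$ in the others. Let $e^\perp$ be the component of $e$ orthogonal to $Y$. Then
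$$|d\ell_e|_g^2=\frac{\sigma(Y\cdot e)^2}{\sigma(|Y|)^2}\big(1+(h^2-1)|e^\perp|^2\big)=(1-\chi_e)^\kappa(1+\kappa\chi_e).$$
This is at most $\exp(-\kappa\chi_e)\exp(\kappa\chi_e)=1$. ∎

The segment from $0$ to $Y$ has $g$-length $R(|Y|)$. Lemma 4 with $e=Y/|Y|$ therefore gives $\operatorname{dist}(0,Y)=R(|Y|)$. In particular $g$ is complete.

Let $V(r)=\mu(\mathcal B(0,r))$. Then $V'(r)=|S^j|\,(R^{-1}(r))^j$ is increasing and $V(0)=0$. Hence
$$\sum_iV(r_i)\le V\Big(\sum_ir_i\Big)\qquad\text{for } r_i\ge0. \tag{3}$$

**Lemma 5.** *For all $a\in\mathbb R^k$ and $r>0$ we have $\mu(\mathcal B(a,r))\le V(r)$.*

*Proof.* We compare chords, as in the proof of the isodiametric inequality by Steiner symmetrization. Write points as $(t,b)\in\mathbb R\times\mathbb R^j$, and rotate so that $a$ lies on the $t$-axis. Then $\mathcal B(a,r)$ is invariant under $(t,b)\mapsto(t,-b)$. Fix $b$ and define the odd increasing bijection
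$$\Lambda(t)=\int_0^t(1+\tau^2+|b|^2)^{\kappa/2}\,d\tau .$$
Suppose that $(t_1,b)$ and $(t_2,b)$ lie in $\mathcal B(a,r)$, with $t_1>t_2$. Define $t_0>0$ by $2\Lambda(t_0)=\Lambda(t_1)-\Lambda(t_2)$. We claim that
$$Y_0:=(t_0,b)\in\mathcal B(0,r). \tag{4}$$

Let $e=Y_0/|Y_0|$, and let $e_1>0$ be its first component. For $\eta\ge0$ set
$$t_\pm(\eta)=\Lambda^{-1}(\Lambda(t_0)\pm\eta),\qquad G(\eta)=\ell_e(t_+,b)+\ell_e(t_-,b).$$
Since $\Lambda$ is odd and increasing, $|t_-|\le t_+$. Thus
$$(t_++t_-)'=\frac1{\Lambda'(t_+)}-\frac1{\Lambda'(t_-)}\le0,$$
and so $0\le t_+-t_0\le t_0-t_-$. Because $Y_0$ is parallel to $e$,
$$\chi_e(t,b)=\frac{(1-e_1^2)(t-t_0)^2}{1+t^2+|b|^2}.$$
At $t_+$ the numerator is no larger, and the denominator no smaller, than at $t_-$. Hence $\chi_e(t_+,b)\le\chi_e(t_-,b)$. By (2),
$$G'(\eta)=e_1\Big[(1-\chi_e(t_+,b))^{\kappa/2}-(1-\chi_e(t_-,b))^{\kappa/2}\Big]\ge0 .$$
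Therefore $G(\eta)\ge G(0)=2R(|Y_0|)$.

Since $\Lambda(t_1)+\Lambda(-t_2)=2\Lambda(t_0)$, there is $\eta\ge0$ with $\{t_1,-t_2\}=\{t_+(\eta),t_-(\eta)\}$. The points $(t_1,b)$ and $(t_2,-b)$ lie in $\mathcal B(a,r)$, and $\ell_e$ is odd. Lemma 4 gives
$$2r>\ell_e(t_1,b)-\ell_e(t_2,-b)=\ell_e(t_1,b)+\ell_e(-t_2,b)=G(\eta)\ge2R(|Y_0|).$$
This proves (4).

It follows that $\mathcal B(0,r)$ contains the segment $[-t_0,t_0]\times\{b\}$, whose $d\Lambda$-measure is $\Lambda(t_1)-\Lambda(t_2)$. Take the supremum over $t_1$ and $t_2$. The section of $\mathcal B(a,r)$ by the line $\mathbb R\times\{b\}$ then has $d\Lambda$-measure at most that of the section of $\mathcal B(0,r)$. Integrating in $b$ proves the lemma. ∎

## 3. Maps from $\mathbb R^{j+1}$ to $S^j$

Let $\Omega$ be the volume form of $S^j$. For $v\in W^{1,j}_{\rm loc}(\mathbb R^k;S^j)$ define the Jacobian field $D_v$ and the density $q_v$ by
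$$\iota_{D_v}dY=v^*\Omega,\qquad q_v=|v^*\Omega|_{\hat g}.$$
The volume form of $\hat g$ is $h\,dY$, so $q_v=|D_v|_{\hat g}/h$. Consequently
$$|D_v|_g\,dY=q_v\,d\mu. \tag{5}$$
For $v_0(Y)=Y/|Y|$ we have $D_{v_0}=Y/|Y|^k$ and $q_0:=q_{v_0}=|Y|^{-j}$. Thus
$$\int_{\mathcal B(0,r)}q_0\,d\mu=|S^j|\,r. \tag{6}$$

**Proposition 6.** *Let $0\le T_0<T_1<\infty$ and $s\ge1$. If $v\in W^{1,j}_{\rm loc}(\mathbb R^k;S^j)$ and $v=v_0$ on $\{|Y|>T_1\}$, then*
$$\int_{T_0<|Y|<T_1}q_v^s\,d\mu\ge\int_{T_0<|Y|<T_1}q_0^s\,d\mu .$$

Call $v\in W^{1,j}_{\rm loc}(\mathbb R^k;S^j)$ *regular* if it is smooth outside a finite set and equals $v_0$ outside a bounded set. The following approximation is standard [HL, BZ]. We include the proof.

**Lemma 7.** *Let $v$ be as in Proposition 6. There are regular maps $v_i$, equal to $v_0$ outside a fixed ball, such that $\int|q_{v_i}-q_v|\,d\mu\to0$.*

*Proof.* By mollification and a cutoff, choose smooth maps $w_i:\mathbb R^k\to\mathbb R^k$ with $|w_i|\le1$ and $w_i=v=v_0$ outside a fixed ball $K$, such that $w_i\to v$ almost everywhere and in $W^{1,j}(K)$.

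For $|b|\le1/4$ and $w\neq b$, let $\Pi_b(w)$ be the point where the ray from $b$ through $w$ meets $S^j$. Then $\Pi_b$ is a smooth retraction onto $S^j$, and $|\nabla\Pi_b(w)|\le C/|w-b|$. The measure of $N_i=\{|w_i|<1/2\}$ tends to $0$. Since $j<k$,
$$\int_{|b|<1/4}\int_{N_i}|\nabla(\Pi_b\circ w_i)|^j\,dY\,db\le C\int_{N_i}|\nabla w_i|^j\,dY\to0 .$$
By Sard's theorem we can choose regular values $b_i$ of $w_i$ for which the inner integral tends to $0$. Passing to a subsequence, we may assume $b_i\to b$.

The map $v_i=\Pi_{b_i}\circ w_i$ is smooth off the finite set $w_i^{-1}(b_i)$ and has gradient in $L^j(K)$, so it is regular. The matrices $1_{K\setminus N_i}\nabla\Pi_{b_i}(w_i)$ are bounded and converge almost everywhere in $K$ to $\nabla\Pi_b(v)$. Also $\nabla\Pi_b(v)\nabla v=\nabla v$. Hence $v_i\to v$ almost everywhere and in $W^{1,j}(K)$. The form $v^*\Omega$ is bilinear in $v$ and the $j\times j$ minors of $\nabla v$, so $v_i^*\Omega\to v^*\Omega$ in $L^1(K)$. ∎

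Put $r_0=R(T_0)$. Let $\tilde q_v$ equal $q_0$ on $\{|Y|\le T_0\}=\overline{\mathcal B}(0,r_0)$, and equal $q_v$ elsewhere.

**Lemma 8.** *Let $v$ be regular and $r>r_0$. There are finitely many pairwise disjoint open $g$-balls, with radii summing to $r$, whose union $U$ satisfies $\int_U\tilde q_v\,d\mu\ge|S^j|\,r$.*

*Proof.* Let $Z$ be the finite singular set of $v$, and let $m_z\in\mathbb Z$ be the degree of $v$ around $z\in Z$. Then $\operatorname{div}D_v=0$ off $Z$, and $\sum m_z=1$. Let $\phi$ be compactly supported, $1$-Lipschitz for $g$, and constant near each point of $Z$. Integration by parts and (5) give
$$|S^j|\,\Big|\sum_{z\in Z}m_z\phi(z)\Big|=\Big|\int d\phi(D_v)\,dY\Big|\le\int_{\{d\phi\ne0\}}q_v\,d\mu. \tag{7}$$

Let $\nu=|S^j|^{-1}\tilde q_v\,\mu$. Call a finite family of closed balls $\overline{\mathcal B}(a_i,r_i)$, with $r_i\ge0$, *good* if:

- the balls are pairwise disjoint and cover $Z\cup\overline{\mathcal B}(0,r_0)$;
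- $\nu(\mathcal B(a_i,r_i))\ge r_i$ for each $i$;
- $\sum r_i\le r$.

By (6), the ball $\overline{\mathcal B}(0,r_0)$ and the points of $Z$ outside it form a good family. Choose a good family with the fewest balls.

Some ball of the family, say the first, has nonzero total degree. Increase its radius to the first value $r_1'\ge r_1$ at which either the radii sum to $r$ or it touches another ball. The annulus $H=\{r_1<\operatorname{dist}(a_1,\cdot)<r_1'\}$ misses all the original closed balls, so $\tilde q_v=q_v$ on $H$. For $r_1<t<t'<r_1'$, apply (7) to the truncated distance function
$$\phi=\min\{t'-t,\ (t'-\operatorname{dist}(a_1,\cdot))_+\}.$$
This gives $\nu(H)\ge t'-t$. Hence $\nu(H)\ge r_1'-r_1$, and so $\nu(\mathcal B(a_1,r_1'))\ge r_1'$. The open balls of the enlarged family are pairwise disjoint. If their radii sum to $r$, we are done.

Otherwise two of the closed balls meet. Whenever $\overline{\mathcal B}(a,t)$ meets $\overline{\mathcal B}(a',t')$, a minimizing geodesic from $a$ to $a'$ contains a point $a''$ with $\operatorname{dist}(a,a'')\le t'$ and $\operatorname{dist}(a',a'')\le t$. The ball of radius $t+t'$ about $a''$ contains both balls, in the open and in the closed version. Replace the two balls by this one, and repeat until the closed balls are disjoint.

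Each resulting open ball contains a group of disjoint open balls of the enlarged family, and its radius is the sum of theirs. So the resulting family is good and has fewer balls, a contradiction. ∎

*Proof of Proposition 6.* For $\lambda>0$ put
$$F(\lambda)=\int_{\mathbb R^k}(\tilde q_v-\lambda)_+\,d\mu,\qquad F_0(\lambda)=\int_{\mathbb R^k}(q_0-\lambda)_+\,d\mu .$$
Both are finite. We show that $F\ge F_0$. By Lemma 7 it suffices to do so for regular $v$.

Let $r=R(\lambda^{-1/j})$, so that $\{q_0>\lambda\}=\mathcal B(0,r)$. If $r\le r_0$, then $\tilde q_v=q_0$ on this ball and the inequality is clear. If $r>r_0$, take $U$ from Lemma 8. Lemma 5 and (3) give $\mu(U)\le V(r)$. Using (6),
$$F(\lambda)\ge\int_U(\tilde q_v-\lambda)\,d\mu\ge|S^j|\,r-\lambda V(r)=F_0(\lambda).$$

For the map $v$ of the proposition, $\tilde q_v=q_0$ almost everywhere outside $\{T_0<|Y|<T_1\}$. Subtracting this common finite contribution gives
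$$\int_{T_0<|Y|<T_1}(q_v-\lambda)_+\,d\mu\ge\int_{T_0<|Y|<T_1}(q_0-\lambda)_+\,d\mu .$$
For $s=1$, let $\lambda\downarrow0$. For $s>1$, integrate in $\lambda$ using $t^s=s(s-1)\int_0^\infty(t-\lambda)_+\lambda^{s-2}\,d\lambda$. ∎

## 4. Proof of Theorem 2

Let $1\le p<n$, and set
$$j=\lfloor p\rfloor,\qquad k=j+1\le n,\qquad s=p/j\in[1,2),$$
$$c=\sqrt{\max\{n-1-p,\,1\}},\qquad\kappa=c^2-1 .$$
Then $\alpha_*=-(c-1)^2$. Either $c=1$ or $n-p=c^2+1$, and in both cases
$$c\,\alpha_*+(c-1)(n-p)=\kappa. \tag{8}$$
For a map $v$ from a domain of $\mathbb R^n$ to $S^j$, let $J(v)=|v^*\Omega|$, with the Euclidean norm on $j$-forms. Write $x=(y,z)\in\mathbb R^k\times\mathbb R^{n-k}$. The map $y/|y|$ has $J=|y|^{-j}$.

### Step 1: curved slices

**Lemma 9.** *If $v\in W^{1,p}_{\rm loc}(\mathbb R^n;S^j)$ equals $y/|y|$ outside $B$, then for $0<\rho<1$,*
$$\int_{A_\rho}|x|^{\alpha_*}J(v)^s\,dx\ge\int_{A_\rho}|x|^{\alpha_*}|y|^{-p}\,dx .$$

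*Proof.* If $k=n$, then $\kappa=\alpha_*=0$ and this is Proposition 6. Suppose $k<n$. Write $\langle Y\rangle=(1+|Y|^2)^{1/2}$, and consider the diffeomorphism of $\mathbb R^k\times(\mathbb R^{n-k}\setminus\{0\})$ given by
$$x=\Psi(Y,\zeta)=\langle Y\rangle^{c-1}\,(|\zeta|Y,\ \zeta).$$
It is the composition of the substitutions $z=\langle Y\rangle^{c-1}\zeta$ and $y=|z|Y$. Hence
$$|x|=|\zeta|\langle Y\rangle^c,\qquad dx=|\zeta|^k\langle Y\rangle^{(c-1)n}\,dY\,d\zeta. \tag{9}$$
For fixed $\zeta$ and $\xi\in\mathbb R^k$,
$$d_Y\Psi(\xi)=\langle Y\rangle^{c-1}\Big[(|\zeta|\xi,0)+(c-1)\frac{Y\cdot\xi}{\langle Y\rangle^2}(|\zeta|Y,\zeta)\Big].$$
Since $2(c-1)+(c-1)^2=\kappa$, the metric induced on the slice $\Psi(\cdot,\zeta)$ is $|\zeta|^2\langle Y\rangle^{2c-2}\,\hat g$.

For almost every $\zeta$, the map $v^\zeta=v\circ\Psi(\cdot,\zeta)$ belongs to $W^{1,p}_{\rm loc}(\mathbb R^k;S^j)$ and the chain rule holds. Restricting a form to a subspace does not increase its norm, so
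$$J(v)\circ\Psi\ge\big(|\zeta|\langle Y\rangle^{c-1}\big)^{-j}q_{v^\zeta}. \tag{10}$$
For $v=y/|y|$ we have $v^\zeta=v_0$, and both sides of (10) equal $|y|^{-j}$.

By (9), only slices with $|\zeta|<1$ meet $B$. On such a slice, $A_\rho$ corresponds up to a null set to a region $T_0(\zeta)<|Y|<T_1(\zeta)$ with $T_0(\zeta)\ge0$. Moreover $v^\zeta=v_0$ for $|Y|>T_1(\zeta)$. Combine (9) and (10). By (8) the total power of $\langle Y\rangle$ is $\kappa$, and we obtain
$$\int_{A_\rho}|x|^{\alpha_*}J(v)^s\,dx\ge\int_{|\zeta|<1}|\zeta|^{\alpha_*+k-p}\int_{T_0(\zeta)<|Y|<T_1(\zeta)}q_{v^\zeta}^s\,d\mu\,d\zeta ,$$
with equality for $v=y/|y|$. Apply Proposition 6 to the inner integral. ∎

### Step 2: averaging over projections

Let $u$ be as in Theorem 2. It suffices to prove (1) on $A_{\rho'}$ for almost every $\rho'\in(\rho,1)$. We may therefore assume that the trace of $u$ on $\{|x|=\rho\}$ is in $W^{1,p}$. Extend $u$ inward as a $0$-homogeneous map, and outside $B$ by $u_0$. Since $p<n$, we get $u\in W^{1,p}_{\rm loc}(\mathbb R^n;S^{n-1})$.

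Let $dP$ be the invariant probability measure on the $k$-dimensional subspaces $P\subset\mathbb R^n$, and let $\pi_P$ be the orthogonal projection onto $P$. Since $p<k$, the number
$$C_0=\int|\pi_Pw|^{-p}\,dP$$
is finite, and it does not depend on the unit vector $w$. By Fubini's theorem, for almost every $P$ we have $\pi_Pu\ne0$ almost everywhere and $|\nabla u|/|\pi_Pu|\in L^p_{\rm loc}$.

For such $P$, the map $u_P=\pi_Pu/|\pi_Pu|$ belongs to $W^{1,p}_{\rm loc}$ and obeys the chain rule. To see this, let $\varepsilon\downarrow0$ in $\pi_Pu/(|\pi_Pu|^2+\varepsilon)^{1/2}$ and use dominated convergence. Lemma 9, applied with $\mathbb R^n=P\oplus P^\perp$, gives
$$\int_{A_\rho}|x|^{\alpha_*}J(u_P)^s\,dx\ge\int_{A_\rho}|x|^{\alpha_*}J((u_0)_P)^s\,dx. \tag{11}$$

Fix $x$ and put $w=u(x)$. Consider the quadratic form $\mathsf M(\xi)=|\nabla u(x)^T\xi|^2$ on $w^\perp$. Its trace is $|\nabla u(x)|^2$. The differential at $w$ of the map $w'\mapsto\pi_Pw'/|\pi_Pw'|$ is $|\pi_Pw|^{-1}\pi_Q$, where $Q=P\cap w^\perp$ has dimension $j$. Thus
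$$J(u_P)=|\pi_Pw|^{-j}\det(\mathsf M|_Q)^{1/2}.$$
Orthogonal maps fixing $w$ preserve $dP$ and $|\pi_Pw|$, and they act transitively on the $j$-planes of $w^\perp$. Hence $Q$ is uniformly distributed and independent of $|\pi_Pw|$.

The mean of $\det(\mathsf M|_Q)$ is $\operatorname{tr}(\wedge^j\mathsf M)/\binom{n-1}j$, because the principal $j\times j$ minors sum to $\operatorname{tr}(\wedge^j\mathsf M)$ in every orthonormal basis. Jensen's inequality (as $s/2\le1$) and Maclaurin's inequality give
$$\int J(u_P)^s\,dP\le C_0\left(\frac{\operatorname{tr}\wedge^j\mathsf M}{\binom{n-1}j}\right)^{s/2}\le C_0\left(\frac{|\nabla u|^2}{n-1}\right)^{p/2}.$$
For $u_0$ the form $\mathsf M$ is a multiple of the identity, and both inequalities are equalities. Integrating (11) over $P$ therefore proves (1).

### Step 3: monotone weights

For $u\in\mathcal A_p$, inequality (1) also holds with $\rho=0$, by monotone convergence. Write $W(r)=r^{\alpha_*}f(r)$ with $f\ge0$ nondecreasing. Each set $\{x\in B:f(|x|)>t\}$ is, up to a null set, either empty or some $A_\rho$ with $0\le\rho<1$. Integrating (1) over $t>0$ completes the proof of Theorem 2. ∎

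## 5. Proof of Theorem 1

Put $\gamma=n+\alpha-p>0$.

### 5.1. Minimality

For $p<n$ and $\alpha\ge\alpha_*$, apply Theorem 2 with $W(r)=r^\alpha$.

The case $p\ge n$ is elementary. Here $\alpha>0=\alpha_*$ automatically. Extend $u\in\mathcal A_p$ by $u_0$, so that $u\in W^{1,n}_{\rm loc}(\mathbb R^n\setminus\{0\})$. With $\Omega$ the volume form of $S^{n-1}$, we have $d(u^*\Omega)=n\det\nabla u\,dx=0$ away from the origin, in the sense of distributions. Hence $\int_{|x|=r}u^*\Omega=|S^{n-1}|$ for almost every $r$. The arithmetic–geometric mean inequality and Hölder's inequality give
$$\int_{|x|=r}|\nabla_{\rm tan}u|^p\ge\int_{|x|=r}|\nabla u_0|^p .$$
So $u_0$ is a minimizer. Equality of the energies forces $\partial_ru=0$, and hence $u=u_0$.

### 5.2. Uniqueness for $1<p<n$

We use two published regularity results.

- A locally $p$-energy minimizing map, $p>1$, from a smooth Riemannian $n$-manifold to a compact manifold has locally Hölder continuous gradient outside a closed set of Hausdorff dimension at most $n-\lfloor p\rfloor-1$ ([HL]; see also [Lu]).
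- Smooth solutions of analytic elliptic systems are analytic [M].

Let $\alpha\ge\alpha_*$ and let $u$ be a minimizer. Extend it by $u_0$ to $2B$. The extension has the same energy as $u_0$, and $u_0$ is minimizing on $2B$ by scaling. So the extension is minimizing on $2B$.

Away from the origin, our functional is the $p$-energy of the metric $|x|^{2\alpha/(n-p)}|dx|^2$. Thus $\nabla u$ is locally Hölder continuous on an open set $O\subset2B\setminus\{0\}$ whose complement in $2B$ has dimension at most $n-2$. In particular $O$ is connected.

Near any point of $O$ where $\nabla u\neq0$, the Euler–Lagrange system
$$\operatorname{div}(|x|^\alpha|\nabla u|^{p-2}\nabla u)+|x|^\alpha|\nabla u|^pu=0$$
is analytic and uniformly strongly elliptic. There $u$ is smooth by Schauder theory, and hence analytic.

Let $O'$ be the interior of $\{x\in O:u(x)=u_0(x)\}$. It is nonempty, since $u=u_0$ outside $B$. At a limit point of $O'$ in $O$ we have $\nabla u=\nabla u_0\ne0$. So $u$ is analytic near that point, and therefore equals $u_0$ near it. Thus $O'$ is open and closed in $O$, and $u=u_0$.

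### 5.3. Non-minimality for $p<n-2$ and $\alpha<\alpha_*$

In this case $\gamma^2/4<n-1-p$. In the coordinates $x=e^t\theta$,
$$E_{p,\alpha}(u)=\int_{-\infty}^0\int_{S^{n-1}}e^{\gamma t}\big(|\partial_tu|^2+|\nabla_\theta u|^2\big)^{p/2}\,d\theta\,dt .$$
Let $\mathbf e$ be the first coordinate vector, and put $X=\mathbf e-\theta_1\theta$. For $f\in C_c^\infty(-\infty,0)$ set
$$u_\varepsilon=\frac{\theta+\varepsilon f(t)X}{\sqrt{1+\varepsilon^2f^2|X|^2}}\in\mathcal A_p .$$
For $\xi$ tangent to the sphere, $\partial_\xi X=-\xi_1\theta-\theta_1\xi$. It follows that
$$|\partial_tu_\varepsilon|^2+|\nabla_\theta u_\varepsilon|^2=(n-1)(1-\varepsilon f\theta_1)^2+\varepsilon^2\big(f'^2-(n-2)f^2\big)|X|^2+O(\varepsilon^3).$$
The spherical means of $\theta_1$, $\theta_1^2$ and $|X|^2$ are $0$, $1/n$ and $(n-1)/n$. Hence
$$E_{p,\alpha}(u_\varepsilon)-E_{p,\alpha}(u_0)=\frac{p(n-1)^{p/2}|S^{n-1}|}{2n}\,\varepsilon^2\int e^{\gamma t}\big(f'^2-(n-1-p)f^2\big)\,dt+O(\varepsilon^3).$$
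With $f=e^{-\gamma t/2}\varphi$, the integral becomes
$$\int\Big(\varphi'^2-\big(n-1-p-\tfrac{\gamma^2}4\big)\varphi^2\Big)\,dt .$$
This is negative for $\varphi(t)=\varphi_1(t/L)$, where $0\ne\varphi_1\in C_c^\infty(-\infty,0)$ and $L$ is large. So $u_0$ is not a minimizer.

### 5.4. Non-minimality for $n-2\le p<n$ and $\alpha<0$

In this case $0<\gamma<2$, and we move the singularity. Choose a smooth function $\eta$ with $0\le\eta\le1$, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $L\ge2$ set
$$u^L(x)=u_0\big(x-\eta(|x|/L)\,\mathbf e\big),\qquad|x|\le2L. \tag{12}$$
This map is singular only at $\mathbf e$, and it equals $u_0$ on $\{|x|=2L\}$.

By scaling, its energy on $\{L<|x|<2L\}$ is $L^\gamma\mathcal E(1/L)$, where $\mathcal E(\varepsilon)$ is the energy of $u_0(x-\varepsilon\eta(|x|)\mathbf e)$ on $\{1<|x|<2\}$. The function $\mathcal E$ is smooth near $0$, and it is even by the symmetry $x\mapsto-x$. So on this annulus the energies of $u^L$ and $u_0$ differ by $O(L^{\gamma-2})$, which tends to $0$.

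Since $|x|^{-p}$ is strictly radially decreasing,
$$N(t):=\int_{|x|<t}\big(|x|^{-p}-|x-\mathbf e|^{-p}\big)\,dx>0\qquad\text{for all }t>0 .$$
Write $|x|^\alpha=L^\alpha+|\alpha|\int_{|x|}^Lt^{\alpha-1}\,dt$. On $\{|x|<L\}$, the energy of $u_0$ then exceeds that of $u^L$ by
$$(n-1)^{p/2}\Big(L^\alpha N(L)+|\alpha|\int_0^Lt^{\alpha-1}N(t)\,dt\Big)\ge(n-1)^{p/2}|\alpha|\int_0^1t^{\alpha-1}N(t)\,dt .$$
The right side is positive and independent of $L$. For large $L$, the map $x\mapsto u^L(2Lx)$ therefore belongs to $\mathcal A_p$ and has less energy than $u_0$. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 3

Define a radial coordinate $r=|x|$ by $dr/r=d\varrho/\psi$. The metric becomes $(\psi/r)^2|dx|^2$, and $\pi$ becomes $u_0$. The $p$-energy becomes $\int W(|x|)|\nabla u|^p\,dx$, where
$$W=(\psi/r)^{n-p},\qquad\frac{d\log W}{d\log r}=(n-p)(\psi'-1).$$
So $r^{-\alpha_*}W$ is nondecreasing exactly when $\psi'\ge\beta_*$. Part (a) follows from Theorem 2 after scaling.

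Suppose $\mathrm{Ric}\ge0$. Then $\psi$ is concave, so $\psi'$ decreases to some $\beta\in[0,1]$. The asymptotic volume ratio is $\beta^{n-1}$. If $\beta\ge\beta_*$, part (a) applies to every ball.

If $\beta<\beta_*$, put $\alpha=(n-p)(\beta-1)\in[p-n,\alpha_*)$. There is $u\in\mathcal A_p$ with $E_{p,\alpha}(u)<E_{p,\alpha}(u_0)$. For $\beta>0$ this is Theorem 1. For $\beta=0$ the energy of $u_0$ is infinite, whereas a rescaling of (12) has finite energy.

Since $\psi\le\varrho$, the coordinate $r$ ranges over all of $(0,\infty)$. The weights $W_L(r)=W(Lr)/W(L)$ satisfy $W_L\le r^\alpha$ on $(0,1]$, and they converge pointwise to $r^\alpha$ as $L\to\infty$. By Fatou's lemma, for large $L$,
$$\int_BW_L|\nabla u|^p\le E_{p,\alpha}(u)<\int_BW_L|\nabla u_0|^p .$$
Thus $\pi$ is not minimizing on $\{r<L\}$. Finally, if $\beta\ge\beta_*=1$, then $\psi'\equiv1$ and $M$ is Euclidean. ∎
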